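\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\def\CC{\mathbb{C}}\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\cA{\mathcal{A}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}\def\cU{\mathcal{U}}\def\cZ{\mathcal{Z}}
\def\fg{\mathfrak{g}}\def\fso{\mathfrak{so}}
\def\lra{\longrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A birational involution, by linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a very general K3 surface of degree $18$. Beri and Manivel proved that the birational involution of $S^{[3]}$ is the Mukai flop of a $\PP^2$-fibration over a K3 surface of degree two, and that it is the covering involution of the base point free system $|\cH_3-2\delta|$. We give short proofs of these results, without stability conditions or Homological Projective Duality. The flop is read off from a formula for the ideal of a residual scheme. Base point freeness comes from three explicit cubics containing the secant variety of $S$.
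\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(S,\cH)$ be a very general polarized complex K3 surface. Beri and Cattaneo \cite{bc} determined by lattice theory when the Hilbert scheme $S^{[n]}$ has a non-trivial birational automorphism. Geometric constructions go back to Beauville \cite{beauville} for $\cH^2=2n$, and to O'Grady \cite{ogrady} for $n=2$ and $\cH^2=10$. This note concerns the case $n=3$, $\cH^2=18$, which was worked out by Beri and Manivel \cite{bm}.

In that degree Mukai \cite{mukai-model} realizes the surface as
$$S=X\cap L,$$
where $X\subset G(2,V_7)$ is the adjoint variety of $G_2$ and $L=\PP(V_{11})$ has codimension three in $\PP(\fg_2)$. Points of $S$ are thus planes in $V_7$, the fibers of a rank two bundle $\cU$. We reprove the four theorems of \cite{bm}.

\begin{theorem}\label{A} \textit{(Section \ref{s:construction})}
Let $S=X\cap L$ be any smooth surface section. A general $Z\in S^{[3]}$ spans a hyperplane $V_6\subset V_7$, and $S\cap G(2,V_6)$ consists of $Z$ and a second triple $\varphi(Z)$. The map $\varphi$ is a non-trivial birational involution of $S^{[3]}$.
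\end{theorem}

In the remaining statements we assume that $\Pic(S)=\ZZ\cH$. No further genericity is needed. We write $\cH_3$ for the class induced by $\cH$ on $S^{[3]}$, and $2\delta$ for the class of the divisor of non-reduced schemes.

\begin{theorem}\label{B} \textit{(Sections \ref{s:bpf} and \ref{s:degree})}
The system $|\cH_3-2\delta|$ has no base point. It defines a morphism of degree two onto its image, with covering involution $\varphi$.
\end{theorem}

Let $\Sigma$ be the moduli space of stable sheaves on $S$ with Mukai vector $(3,\cH,3)$, and let $\cF$ be a twisted universal bundle on $S\times\Sigma$. Decomposing five-planes and cubic scrolls are defined in Section \ref{s:sub}.

\begin{theorem}\label{C} \textit{(Sections \ref{s:J} and \ref{s:flop})}
The surface $\Sigma$ is a K3 surface of degree two. The indeterminacy locus of $\varphi$ is a smooth fourfold, and an \'etale locally trivial $\PP^2$-fibration over $\Sigma$. It can be identified with each of the following:
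\begin{enumerate}
\item the locus of those $Z$ that lie in $G(2,V_5)$ for a decomposing five-plane $V_5$;
\item the variety of cubic scrolls in $X$ that lie in a hyperplane containing $L$;
\item $\PP_\Sigma(\cG)$, where $\cG=p_{2*}\mathcal{H}om(\cF,p_1^*\cU^\vee)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{D} \textit{(Section \ref{s:flop})}
The involution $\varphi$ is the Mukai flop of this fibration.
\end{theorem}

For general $S$, Kapustka and Ranestad \cite[Theorem 2]{kr} identify $\Sigma$ with the double cover of the plane $L^\perp$ branched along the dual sextic of $X$. This is the homological projective dual of $S$ \cite{kuznetsov}. As in \cite{bm}, that identification is quoted; none of our proofs depends on it.

\smallskip
In \cite{bm}, Theorems \ref{C} and \ref{D} rest on the classification of $G_2$-orbits in $G(2,V_7)$, on the families of scrolls described in \cite{kr,kuznetsov}, and on the wall-crossing theory of Bayer and Macr\`i \cite{bayermacri}. Theorem \ref{B} requires in addition a computation with Eagon--Northcott complexes and Bott's theorem, followed by a combinatorial case analysis. The sequel \cite{more} treats $S^{[n]}$ in degree $8n-6$. It dispenses with $G_2$, but still relies on wall-crossing, and it obtains the degree from a monodromy theorem. Faenzi, Menet and Prieto-Monta\~nez \cite{fmp} construct such involutions from spherical bundles, through the derived category.

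Our proof replaces these tools by three observations.
\begin{itemize}
\item Zero schemes of sections of $\cU^\vee$ are Gorenstein, so linkage defines a \emph{biregular} involution of the variety of pairs $(Z,V_6)$. This variety is a blow-up of $S^{[3]}$, with exceptional divisor fibered in varieties of flags $\ell\subset\Pi$. The scheme $Z$ depends only on $\ell$ and its residual scheme only on $\Pi$ (Lemma \ref{key}). This gives the flop.
\item The cubics $\tr(\lambda x\mu x^2)$, for $\lambda,\mu$ orthogonal to $V_{11}$, are sections of $\cH_3-2\delta$ with no common zero on the center of the blow-up.
\item The degree in Theorem \ref{B} divides two intersection numbers on the blow-up, equal to $20$ and $12$.
\end{itemize}
The second observation also identifies the three non-Pfaffian cubics left undetermined in \cite[Section 4.3]{bm}; see Proposition \ref{basis}. Besides standard facts on $G_2$ and on Hilbert schemes, the only result we use is Mukai's theorem on two-dimensional moduli spaces, recalled as Theorem \ref{mukai}.

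\smallskip
Several ingredients come from \cite{bm} and are proved again here: the definition of $\varphi$, the idea of lifting it to a blow-up, the extension \eqref{ext}, and the steps marked with a reference in the text. Linkage is due to Peskine and Szpiro \cite{ps}. The study of a Brill--Noether locus through extensions and the Petri map follows Markman \cite{markman} and Yoshioka \cite{yoshioka}. Markman's duality, which produces Mukai flops with $\cO_S$ in the role of our $\cU$, is the closest model for Section \ref{s:involution}.

\section{A little $G_2$ geometry}

\subsection{Standard facts}
The group $G_2\subset SL(V_7)$ is the stabilizer of the three-form
$$\omega=v_0\wedge(v_1\wedge v_4+v_2\wedge v_5+v_3\wedge v_6)+v_1\wedge v_2\wedge v_3+v_4\wedge v_5\wedge v_6 .$$
It preserves the non-degenerate symmetric form $Q(u,u')=\iota_u\omega\wedge\iota_{u'}\omega\wedge\omega$. We identify $\wedge^2V_7$ with $\fso(V_7)$ by letting $u\wedge u'$ act as $Q(u',\cdot)u-Q(u,\cdot)u'$. The Lie subalgebra $\fg_2$ is then the kernel of the contraction $\wedge^2V_7\to V_7^\vee$ by $\omega$, and as schemes
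$$X=G(2,V_7)\cap\PP(\fg_2).$$
The plane $P_x\subset V_7$ attached to a point $x\in X$ is $Q$-isotropic. There is no projective plane in $X$ \cite[Lemma 3]{kr}. We use the same letter for a point of $\PP(\fg_2)$ and for a vector representing it.

A smooth surface $S=X\cap L=G(2,V_7)\cap L$ is a K3 surface, with $\cH^2=18$ and $H^0(S,\cH)=V_{11}^\vee$. A very general K3 surface of genus ten is of this form \cite{mukai-model}.

\subsection{Intersections with sub-Grassmannians}\label{s:sub}
The two statements below are close to \cite[Section 3]{kr} and \cite[Section 2.4]{bm}.

\begin{lemma}\label{six}
A general hyperplane $V_6\subset V_7$ is a direct sum $A\oplus A'$ of three-dimensional spaces such that $\fg_2\cap\wedge^2V_6$ lies in $A\otimes A'$, with codimension at most one.
\end{lemma}

\begin{proof}
Sums of volume forms on two complementary three-spaces make up the open orbit in $\wedge^3\CC^6$. The restriction of $\omega$ to $\ker v_0$ is of this type, hence so is its restriction to a general $V_6$. The kernel of the contraction $\wedge^2V_6\to V_6^\vee$ is then $A\otimes A'$. On this kernel, contraction by $\omega$ takes values in the line $V_6^\perp\subset V_7^\vee$.
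\end{proof}

\noindent{\it Definition.} A five-plane $V_5\subset V_7$ is \emph{decomposing} if $\omega_{|V_5}$ is a product of three linear forms. A \emph{cubic scroll} is an integral surface of degree three spanning a $\PP^4$; it is either smooth or a cone over a twisted cubic.

\begin{prop}\label{five}
Let $R(V_5)=X\cap G(2,V_5)$.
\begin{enumerate}
\item If $V_5$ is not decomposing, then $R(V_5)\subset G(2,V_4)$ for some $V_4\subset V_5$.
\item If $V_5$ is decomposing, then $R(V_5)$ is a cubic scroll spanning $\PP(\fg_2\cap\wedge^2V_5)$.
\item Every cubic scroll $R\subset X$ is contained in some $G(2,V_5)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\omega_{|V_5}\neq0$, since otherwise the formula for $Q$ would make $V_5$ isotropic.

(1) A three-form in five variables which is not decomposable can be written $v\wedge\eta$, with $\eta$ non-degenerate on $V_4=\ker v$. Write $x\in\wedge^2V_5$ as $e\wedge u+x'$, with $v(e)=1$, $u\in V_4$ and $x'\in\wedge^2V_4$. The contraction of $\omega$ with $x$ restricts to $\eta(u,\cdot)$ on $V_4$. So $x\in\fg_2$ forces $u=0$.

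(2) Let $A_2\subset V_5$ be the kernel of $\omega_{|V_5}$. The kernel of $\wedge^2V_5\to V_5^\vee$ is $A_2\wedge V_5$, and $\fg_2\cap\wedge^2V_5$ is cut out in it by two linear forms. The Grassmannian meets $\PP(A_2\wedge V_5)=\PP^6$ in a cone over $\PP^1\times\PP^2$. This is a Cohen--Macaulay fourfold of degree three, swept out by the spaces $\PP(a\wedge V_5)=\PP^3$ for $[a]\in\PP(A_2)$. As $X$ contains no plane, the two linear forms cut exactly a line in each of these spaces. Hence $R(V_5)$ is an irreducible Cohen--Macaulay surface of degree three in $\PP^4$. It is reduced because its support is not a plane, and it spans $\PP^4$ because it is cut out by quadrics.

(3) A general hyperplane section $\Gamma$ of $R$ is a twisted cubic. The bundle $\cU^\vee_{|\Gamma}$ is globally generated of degree three, so $h^0(\Gamma,\cU^\vee)=5$. Thus two independent elements of $V_7^\vee$ vanish on $\Gamma$. Since $\cU^\vee(-1)=\cU$, they vanish on $R$ provided that $H^0(R,\cU)=0$. Now a non-zero section of $\cU_{|R}$ is a vector $u$ lying in all the planes of $R$. It would put the span of $R$ inside $\PP(u\wedge V_7)\cap\PP(\fg_2)\subset X$, which is impossible.
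\end{proof}

\section{The involution}\label{s:involution}

\subsection{Construction by linkage}\label{s:construction}
In this subsection $S=X\cap L$ is any smooth surface section. A non-zero $s\in V_7^\vee$ gives a section of $\cU^\vee$ with zero scheme $Y_s=S\cap G(2,\ker s)$. The \emph{span} in $V_7$ of a subscheme $Z\subset S$ is the smallest $W$ such that $Z\subset G(2,W)$.

\begin{lemma}\label{general}
For general $s$, the scheme $Y_s$ consists of six reduced points of a $\PP^4$. They can be divided into two triples, each of which spans $\ker s$.
\end{lemma}

\begin{proof}
Since $V_7^\vee$ generates $\cU^\vee$, the scheme $Y_s$ is finite and reduced. By Lemma \ref{six} it is cut out by four linear forms on the Segre variety $\PP(A)\times\PP(A')\subset\PP^8$, which has degree six. So it consists of six points $(a_i,a_i')$ of a $\PP^4$.

The $a_i$ are distinct, as otherwise $Y_s$ would contain a line. No four of them are collinear, as a finite linear section of $\PP^1\times\PP^2$ has at most three points. Each $a_i$ is therefore in at most two collinear triples, and there are at most four such triples. The same holds for the $a_i'$. So at most eight triples fail to span $A\oplus A'$, whereas there are ten partitions into two triples.
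\end{proof}

Let $(\cU^\vee)^{[3]}$ be the rank six bundle on $S^{[3]}$ with fibers $H^0(Z,\cU^\vee)$. Let $J$ be the degeneracy scheme of
$$\ev:V_7^\vee\otimes\cO_{S^{[3]}}\lra(\cU^\vee)^{[3]}.$$
Its points are the $Z$ that do not span a hyperplane. Consider the incidence scheme
$$B=\{(Z,[s]) : Z\subset Y_s\}\subset S^{[3]}\times\PP(V_7^\vee),$$
defined by the equation $\ev(s)=0$, with projections $b$ and $\sigma$. The map $b$ is an isomorphism away from $J$. Let $B^\circ\subset B$ be the open set where $Y_s$ is finite.

\begin{lemma}\label{link}
The rule $\tau(Z,[s])=(Z',[s])$, where $\cI_{Z'}$ is the annihilator of $\cI_Z/\cI_{Y_s}$, defines a biregular involution of $B^\circ$.
\end{lemma}

\begin{proof}
Over $B^\circ$ the $Y_s$ form a flat family of local complete intersections of length six. Their structure sheaves form a rank six bundle of Gorenstein algebras. Locally on $B^\circ$ this bundle thus has a linear form $t$ such that the pairing $t(\alpha\beta)$ is perfect. The ideals of the $Z$ form a rank three subbundle, and the annihilator of an ideal equals its orthogonal. So the annihilators also form a rank three subbundle of ideals, compatibly with base change. This defines the morphism $\tau$, and taking orthogonals twice is the identity.
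\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider the open set of $B^\circ$ where $Y_s$ is reduced and neither $Z$ nor $Z'$ is in $J$. It is stable under $\tau$, it is non-empty by Lemma \ref{general}, and $b$ identifies it with an open subset of $S^{[3]}$. On this set $Z'=Y_s\smallsetminus Z$. Hence $\varphi=b\tau b^{-1}$ is a non-trivial birational involution.
\end{proof}

\subsection{Stable extensions}
From now on $\Pic(S)=\ZZ\cH$. In particular $S$ contains no line and no conic.

\begin{lemma}[{\cite[Section 3.2]{bm}}]\label{four}
For every $V_4\subset V_7$, the scheme $S\cap G(2,V_4)$ has length at most two. Hence every $Z\in J$ spans a five-plane.
\end{lemma}

\begin{proof}
This scheme is defined by one quadratic equation in the linear space $L\cap\PP(\wedge^2V_4)$, and it contains no line and no conic.
\end{proof}

A torsion free sheaf with $c_1=-\cH$ is slope stable if and only if all its non-zero subsheaves have $c_1<0$. In particular stability and semistability agree for such sheaves. Recall that $\chi(F,F')=-v(F)\cdot v(F')$, where $v$ is the Mukai vector, and that a stable sheaf has $\dim\Ext^1(F,F)=v(F)^2+2$.

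\begin{lemma}\label{stable}\leavevmode
\begin{enumerate}
\item The bundle $\cU$ is stable, $v(\cU)=(2,-\cH,5)$ and $\Ext^1(\cU,\cU)=0$.
\item If $Z\subset S$ is finite or empty, the middle term of any non-split extension
\begin{equation}\label{ext}
0\lra\cU\lra M\lra\cI_Z\lra0
\end{equation}
is stable.
\item We have $H^0(\cU^\vee)=V_7^\vee$ and $H^1(\cU^\vee)=0$. All the $Y_s$ are finite, so $B^\circ=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{general}, no non-zero vector lies in all the planes of $S$. So $H^0(\cU)=0$, and $\cU$ is stable. The same lemma gives $c_2(\cU)=6$, whence the Mukai vector, whose square is $-2$.

(2) Let $N\subset M$ be non-zero with $c_1(N)\geq0$. Its image in $\cI_Z$ has $c_1\leq0$, so by (1) we have $N\cap\cU=0$, and $N$ embeds in $\cI_Z$ with finite colength. The extension splits over $N$, so its class comes from $\Ext^1(\cI_Z/N,\cU)$. This group vanishes because $\cU$ is locally free, a contradiction.

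(3) By (2) with $Z$ empty, a non-zero class in $H^1(\cU)$ would give a stable sheaf with Mukai vector $(3,-\cH,6)$, of square $-18$. So $H^1(\cU)=0$. By Serre duality $\cU^\vee$ has no higher cohomology, and $h^0(\cU^\vee)=7$. The map $V_7^\vee\to H^0(\cU^\vee)$ is injective, since by Lemma \ref{general} the planes of $S$ span $V_7$. Finally, a section vanishing on a curve would give a non-zero section of $\cU^\vee(-\cH)=\cU$.
\end{proof}

The kernel and cokernel of $\ev$ at $Z$ are therefore $\Hom(\cU,\cI_Z)$ and $\Ext^1(\cU,\cI_Z)$. By Lemma \ref{four},
\begin{equation}\label{dims}
\big(\dim\Hom(\cU,\cI_Z),\ \dim\Ext^1(\cU,\cI_Z)\big)=
\begin{cases}(1,0)&\text{if }Z\notin J,\\ (2,1)&\text{if }Z\in J.\end{cases}
\end{equation}

\subsection{Schemes spanning a five-plane}\label{s:J}
A stable sheaf $M$ with $v(M)=(3,-\cH,3)$ is locally free. Indeed, if $M^{\vee\vee}/M$ has length $k$, then $-6k=v(M^{\vee\vee})^2\geq-2$. By taking duals we may, and will, regard $\Sigma$ as the moduli space of these sheaves $M$. The fiber of $\cG$ at $M$ is then $\Hom(\cU,M)$.

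The vector $(3,-\cH,3)$ is primitive and isotropic, so the following result applies; see \cite[Theorem 1.4 and \S5]{mukai-tata} and \cite[Theorems 6.1.14 and 8.1.5]{hl}.

\begin{theorem}[Mukai]\label{mukai}
The space $\Sigma$ is a K3 surface, with the same Picard number as $S$. Let $u\in K(S)$ satisfy $\chi(M\otimes u)=0$ for $M\in\Sigma$. There is a line bundle on $\Sigma$, of self-intersection $v(u)^2$, whose pull-back to the base $T$ of any family $\cM$ of sheaves from $\Sigma$ is $\det Rp_{T*}(\cM\otimes u)$.
\end{theorem}

\begin{lemma}\label{hom}
Let $M\in\Sigma$. Every non-zero map $\cU\to M$ fits into a non-split sequence \eqref{ext} with $Z\in J$. Moreover $\dim\Hom(\cU,M)=3$ and $\Ext^i(\cU,M)=0$ for $i>0$.
\end{lemma}

\begin{proof}
An image of rank one would have $c_1\geq0$ by the stability of $\cU$, against that of $M$. So the map is injective. Let $T$ be the torsion of its cokernel. The preimage of $T$ in $M$ has $c_1<0$, so $T$ has finite length. Then $\Ext^1(T,\cU)=0$, so $T$ lifts to $M$ and is zero. The cokernel is thus torsion free with Mukai vector $(1,0,-2)$, that is, it is $\cI_Z$ for some $Z\in S^{[3]}$. The sequence does not split since $M$ is stable. As $\Ext^1(\cU,\cU)=0$, it induces
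\begin{equation}\label{homseq}
0\lra\CC\lra\Hom(\cU,M)\lra\Hom(\cU,\cI_Z)\lra0 .
\end{equation}
Now $\chi(\cU,M)=3$, and $\Ext^2(\cU,M)=\Hom(M,\cU)^\vee=0$ by stability. Hence $\dim\Hom(\cU,M)=3+\dim\Ext^1(\cU,M)$. Comparison with \eqref{dims} and \eqref{homseq} gives the remaining claims.
\end{proof}

Conversely, let $Z\in J$. By \eqref{dims} and Serre duality, $\Ext^1(\cI_Z,\cU)$ is a line. So there is a non-split extension \eqref{ext}, unique up to scalar, and $M\in\Sigma$ by Lemma \ref{stable}.

\begin{lemma}\label{smooth}
The scheme $J$ is smooth of codimension two, and $b:B\to S^{[3]}$ is the blow-up of $J$.
\end{lemma}

\begin{proof}
Near $Z\in J$ we can write $\ev=\mathrm{id}_5\oplus(t_1,t_2)$, where the functions $t_1,t_2$ correspond to a basis $s_1,s_2$ of $\Hom(\cU,\cI_Z)$. Then $J$ is given by $t_1=t_2=0$, and $B$ by $t_1y_1+t_2y_2=0$ with $[y_1:y_2]\in\PP^1$. It suffices to show that $dt_1$ and $dt_2$ are independent at $Z$.

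The derivative of $\ev$ along a tangent vector $\xi\in\Hom(\cI_Z,\cO_Z)\simeq\Ext^1(\cI_Z,\cI_Z)$ is a map from the kernel to the cokernel. Up to sign, it sends $s$ to $\xi\circ s\in\Ext^1(\cU,\cI_Z)$. Let $e\in\Ext^1(\cI_Z,\cU)$ be the class of \eqref{ext}. Up to a non-zero factor, Serre duality then identifies $dt_i$ with $s_i\circ e\in\Ext^1(\cI_Z,\cI_Z)$.

Suppose that $s\circ e=0$. Then $s:\cU\to\cI_Z$ extends to a map $M\to\cI_Z$. Since $\Ext^1(M,\cU)=0$ by Lemma \ref{hom} and Serre duality, this map lifts to an endomorphism of $M$, which is a scalar. It therefore vanishes on $\cU$, and $s=0$.
\end{proof}

\begin{prop}\label{models}
The variety $J$ has the three descriptions listed in Theorem \ref{C}. In particular there is an \'etale locally trivial $\PP^2$-fibration $f:J\to\Sigma$.
\end{prop}

\begin{proof}
(3) By Lemma \ref{hom}, $\cG$ is a twisted bundle of rank three. On $S\times\PP_\Sigma(\cG)$ the bundle $\cM=\cF^\vee\otimes\cO(1)$ is untwisted, and it receives a tautological map from $\cU$. The cokernel is a flat family of ideal sheaves, which defines a morphism $\PP_\Sigma(\cG)\to J$. This morphism is bijective by the existence and uniqueness of \eqref{ext}. Since $J$ is smooth, it is an isomorphism.

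(1) The span $V_5$ of any $Z\in J$ is decomposing, by Proposition \ref{five}(1) and Lemma \ref{four}. The converse is clear.

(2) Let $Z\in J$ span $V_5$, and consider the cubic scroll $R_Z=R(V_5)$. The scheme $R_Z\cap L$ lies in some $Y_s$, so it is finite. Thus $L$ meets the linear span $\langle R_Z\rangle=\PP^4$ in at most a plane. On the other hand $Z$ is not contained in a line, since $S$ is cut out by quadrics and contains no line. Therefore
\begin{equation}\label{cut}
L\cap\langle R_Z\rangle=\langle Z\rangle\simeq\PP^2,\qquad S\cap G(2,V_5)=R_Z\cap\langle Z\rangle=Z,
\end{equation}
the last equality because both schemes have length three. So $L$ and $R_Z$ span a hyperplane $H_Z$.

Conversely, let $R\subset X$ be a cubic scroll lying in a hyperplane through $L$. By Proposition \ref{five}(3) it lies in some $G(2,V_5)$, so $Z=R\cap L$ is finite. Being cut out on $R$ by two linear forms, $Z$ has length three. Hence $Z\in J$ and $R=R_Z$. The two constructions are inverse to each other, and both are algebraic because the linear spaces involved have constant dimension.
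\end{proof}

Set $\cL=\det(\cU^\vee)^{[3]}$. The standard formula $\det F^{[n]}=(\det F)_n-\mathrm{rk}(F)\,\delta$ gives $\cL=\cH_3-2\delta$.

\begin{lemma}\label{two}
We have $\cL_{|J}=f^*\cA$ for a line bundle $\cA$ on $\Sigma$ with $\cA^2=2$. In particular $\Sigma$ is a K3 surface of degree two.
\end{lemma}

\begin{proof}
Let $u=[\cU^\vee]-[\cO_p]$ for a point $p\in S$. Then $v(u)=(2,\cH,4)$ has square $2$, and $\chi(\cU\otimes u)=\chi(\cI_Z\otimes u)=0$. For a family $\cN$ over $J$, write $\Theta(\cN)=\det Rp_{J*}(\cN\otimes u)$. This is multiplicative in exact sequences and trivial on constant families.

Let $\cZ$ be the universal subscheme. The quotient $\cM/\cU$ is $\cI_\cZ$ twisted by a line bundle from $J$, and the twist does not affect $\Theta$ because $\chi(\cI_Z\otimes u)=0$. Hence
$$\Theta(\cM)=\Theta(\cI_\cZ)=\Theta(\cO_\cZ)^{-1}=\cL_{|J}^{-1}.$$
In the last equality $[\cO_p]$ does not contribute, since on $S^{[3]}$ it gives a complex supported in codimension two. We conclude by Theorem \ref{mukai}.
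\end{proof}

\subsection{The flop}\label{s:flop}
Let $D\subset B$ be the exceptional divisor, and $D_M$ its fiber over $M\in\Sigma$. A point $Z\in f^{-1}(M)$ is a line $\ell\subset\Hom(\cU,M)$. By \eqref{homseq}, a point $(Z,[s])$ of $D_M$ above it is a line in $\Hom(\cU,M)/\ell$. So $D_M$ is the variety of flags
$$\ell\subset\Pi\subset\Hom(\cU,M),\qquad\dim\ell=1,\quad\dim\Pi=2 .$$
It has exactly two $\PP^1$-fibrations, and $b$ contracts the lines on which $\ell$ is constant. By definition \cite[Theorem 0.7]{mukai-flop}, the Mukai flop of $J$ is obtained from $B$ by contracting instead the lines on which $\Pi$ is constant.

\begin{lemma}\label{key}
The ideal of $b\tau(\ell,\Pi)$ is the annihilator of the cokernel of $\Pi\otimes\cU\to M$. In particular it does not depend on $\ell$.
\end{lemma}

\begin{proof}
Dividing first by $\ell\otimes\cU$, we see that this cokernel is the cokernel of $s:\cU\to\cI_Z$. The latter is $\cI_Z/\cI_{Y_s}$.
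\end{proof}

\begin{proof}[Proof of Theorems \ref{C} and \ref{D}]
Since $\tau$ is an automorphism of $B$, the map $b\tau:B\to S^{[3]}$ is also a blow-up of $J$. Its non-trivial fibers are smooth rational curves, and they sweep out the irreducible divisor $\tau(D)$. By Lemma \ref{key}, it contracts the lines on which $\Pi$ is constant, and these sweep out $D$. Hence $\tau(D)=D$, and these lines are exactly the non-trivial fibers of $b\tau$. So $\varphi=(b\tau)\circ b^{-1}$ is the Mukai flop of $J$.

The map $\varphi$ is regular outside $J$. It is not regular at any $Z\in J$, because $b\tau$ is not constant on $b^{-1}(Z)$. So $J$ is the indeterminacy locus, and Proposition \ref{models} and Lemma \ref{two} complete the proof.
\end{proof}

\section{The linear system}

\subsection{Cubics through the secant variety}
We first recall from \cite[Section 4.1]{bm} how sections of $\cL$ are seen as cubics. A section of $\cH_3$ is a symmetric trilinear form $\tilde C$ on $V_{11}$, or equivalently a cubic $C$. It vanishes on the divisor of non-reduced schemes exactly when $\tilde C(y,y,z)=0$ for all $y,z\in S$. Thus $H^0(\cL)$ is the space of cubics vanishing on all secant lines of $S$. For such a cubic and for three distinct points $x_i\in S$,
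\begin{equation}\label{value}
C(x_1+x_2+x_3)=6\,\tilde C(x_1,x_2,x_3).
\end{equation}
So evaluating sections of $\cL$ at $Z=\{x_1,x_2,x_3\}$ amounts to evaluating cubics at any point of $\langle Z\rangle$ lying on no side of the triangle $Z$.

The form $\langle\lambda,x\rangle=\frac12\tr(\lambda x)$, where the trace is taken on $V_7$, is non-degenerate on $\fg_2$. Let $\Lambda\simeq(\fg_2/V_{11})^\vee$ be the orthogonal of $V_{11}$ in $\fg_2$, so that $\PP(\Lambda)=L^\perp$.

\medskip\noindent{\it Definition.} For $\lambda,\mu\in\fg_2$, let
$$C_{\lambda,\mu}(x)=\tr(\lambda x\mu x^2).$$
Transposition shows that this is skew-symmetric in $\lambda$ and $\mu$.

\begin{lemma}\label{trace}
For $y,z$ in the affine cone over $X$,
$$C_{\lambda,\mu}(y+z)=\langle\lambda,[y,z]\rangle\langle\mu,y-z\rangle-\langle\mu,[y,z]\rangle\langle\lambda,y-z\rangle .$$
In particular $C_{\lambda,\mu}\in H^0(\cL)$ for $\lambda,\mu\in\Lambda$.
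\end{lemma}

\begin{proof}
Since $P_y$ is isotropic, $y^2=0$. Writing $y=u\wedge u'$, we find for any skew-symmetric $\lambda$ that $y\lambda y=Q(u',\lambda u)\,y=\langle\lambda,y\rangle y$. The same holds for $z$. Expanding $\tr\big(\lambda(y+z)\mu(yz+zy)\big)$ therefore gives
$$\langle\mu,y\rangle\tr(\lambda yz)+\langle\lambda,y\rangle\tr(\mu zy)+\langle\lambda,z\rangle\tr(\mu yz)+\langle\mu,z\rangle\tr(\lambda zy).$$
By transposition, $\tr(\lambda yz)=-\tr(\lambda zy)=\langle\lambda,[y,z]\rangle$, and likewise for $\mu$. The formula follows. Its right-hand side is zero when $y,z\in V_{11}$ and $\lambda,\mu\in\Lambda$.
\end{proof}

\subsection{Absence of base points}\label{s:bpf}

\begin{lemma}\label{nonzero}
Let $Z\in J$ be reduced. Then some $C_{\lambda,\mu}$ with $\lambda,\mu\in\Lambda$ does not vanish at $Z$.
\end{lemma}

\begin{proof}
Let $Z=\{x_1,x_2,x_3\}$ span $V_5$. By \eqref{cut}, the plane $\langle Z\rangle$ cuts $R_Z$ transversally. By Bertini's theorem, a general hyperplane section of $R_Z$ through $Z$ is then a twisted cubic. Choose two more points $y,z$ on this curve. Any four points of a twisted cubic are independent, so after rescaling the five vectors we have
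$$x:=x_1+x_2+x_3=y+z .$$
The planes $P_y$ and $P_z$ are independent. Otherwise the line through $y$ and $z$ would lie in $R_Z$, and $x$ would belong to $Z$. Let $V_4=P_y\oplus P_z\subset V_5$.

The bracket $[y,z]\in\fg_2$ lies in $P_y\wedge P_z$, and it is non-zero. Indeed $yz$ and $zy$ have their images in $P_y$ and $P_z$ respectively, so $yz=zy$ would force $yz=0$. Then $V_4$ would be isotropic, which is impossible in dimension seven. Hence $x$, $y-z$ and $[y,z]$ are independent vectors of $\wedge^2V_4$.

We claim that $y-z$ and $[y,z]$ are independent modulo $V_{11}$. If not, $L\cap\PP(\wedge^2V_4)$ contains a line through $x$. This line meets the quadric $G(2,V_4)$ in a scheme of length at least two, which lies in $Z$ by \eqref{cut}. So the line is a side of the triangle $Z$. But $x$ lies on no side.

By the claim and Lemma \ref{trace}, we can choose $\lambda,\mu\in\Lambda$ with $C_{\lambda,\mu}(x)\neq0$. We conclude by \eqref{value}.
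\end{proof}

\begin{prop}\label{bpf}
The cubics $C_{\lambda,\mu}$, for $\lambda,\mu\in\Lambda$, have no common zero on $J$. The system $|\cL|$ is base point free.
\end{prop}

\begin{proof}
The maximal minors of $\ev$ are sections of $\cL$ with common zero locus $J$, so the second claim follows from the first. By Lemma \ref{two}, $\cL$ is trivial on each fiber $F\simeq\PP^2$ of $f$. In view of Lemma \ref{nonzero}, it is enough to find one reduced scheme in $F$.

Suppose that every scheme in $F$ has a cycle of the form $2p+q$. As $F$ is normal, $p$ and $q$ define morphisms $\PP^2\to S$. They are constant, since a non-constant one would be surjective and would give a non-zero holomorphic two-form on $\PP^2$. So $\cH_3$ is also trivial on $F$. This is absurd, because $\cH_3$ and $\cL$ span $\Pic(S^{[3]})\otimes\QQ$.
\end{proof}

\subsection{The degree}\label{s:degree}
Let $\psi$ be the morphism defined by $|\cL|$, and let $h=\sigma^*\cO(1)$. We also write $\cL$ for $b^*\cL$. By Cramer's rule, the maximal minors of $\ev$ define the rational map $\sigma b^{-1}$, which therefore factors through $\psi$. As these minors generate the ideal of $J$, we have on $B$
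$$\cL=h+D .$$
The map $\sigma$ has degree $\binom63=20$. So $\psi$ is generically finite, of some degree $d$ onto its image.

\begin{lemma}\label{divides}
The degree $d$ divides $4$.
\end{lemma}

\begin{proof}
The morphism $(\psi b,\sigma):B\to|\cL|^\vee\times\PP(V_7^\vee)$ also has degree $d$ onto its image. Both $\cL$ and $h$ are pulled back by it, hence so is $\cO_B(D)$. Thus $d$ divides $h^6=20$ and $\cL^2\cdot D\cdot h^3$.

The class $h$ has degree one on the lines contracted by $b$. Since $\tau^*h=h$, it also has degree one on those contracted by $b\tau$. So it restricts to $\cO(1,1)$ on the flag variety $D_M$, and $h^3\cdot D_M=6$. By Lemma \ref{two}, $\cL^2\cdot D\cdot h^3=6\,\cA^2=12$.
\end{proof}

The two remaining steps are taken from \cite[Sections 4.1 and 4.4]{bm}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $Z=\{x_1,x_2,x_3\}$ be general, with $\varphi(Z)=\{x_4,x_5,x_6\}$. The six points lie in a $\PP^4$, so there is a non-trivial relation
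$$c_1x_1+c_2x_2+c_3x_3=c_4x_4+c_5x_5+c_6x_6 .$$
In each triple the planes are in direct sum. So the rank of either side, as a skew-symmetric tensor, is twice its number of non-zero coefficients. Rank two would make two of the points equal. Rank four would put four of them in one $G(2,V_4)$, against Lemma \ref{four}. Hence no $c_i$ is zero, and \eqref{value} gives $\psi(Z)=\psi(\varphi(Z))$. By Lemma \ref{divides}, $d$ is $2$ or $4$.

Suppose that $d=4$. The fiber of $\psi$ through $Z$ then contains exactly one more pair of complementary triples among $x_1,\dots,x_6$. Exactly one of these two triples meets $Z$ in a single point. That point defines a rational section of the triple cover $\cZ\to S^{[3]}$, contradicting the irreducibility of $\cZ$. So $d=2$, and $\varphi$ is the covering involution. Together with Proposition \ref{bpf}, this proves the theorem.
\end{proof}

\subsection{A complement}
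The cubics $C_{\lambda,\mu}$ also describe the double plane and complete the linear system.

\begin{prop}\label{basis}
The cubics $C_{\lambda,\mu}$ define a double cover $g:\Sigma\to L^\perp$ such that $gf(Z)=[H_Z]$. Moreover
$$H^0(\cH_3-2\delta)=V_7\oplus\wedge^2\Lambda,$$
where $u\in V_7$ stands for the Pfaffian cubic $u\wedge x\wedge x\wedge x$, and $\lambda\wedge\mu$ for $C_{\lambda,\mu}$.
\end{prop}

\begin{proof}
By Lemma \ref{two} and Proposition \ref{bpf}, the $C_{\lambda,\mu}$ descend to sections generating $\cA$. They define $g:\Sigma\to\PP(\wedge^2\Lambda^\vee)=\PP(\Lambda)$, where a two-form on $\Lambda$ is identified with its kernel. This is a double cover, since $\cA^2=2$ and $\Sigma$ has Picard number one. In the proof of Lemma \ref{nonzero}, the vectors $y-z$ and $[y,z]$ lie in the span of $R_Z$, so the kernel is generated by an equation of $H_Z$. Thus $gf(Z)=[H_Z]$ for reduced $Z$, and by continuity for all $Z\in J$.

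The seven Pfaffian cubics vanish on tensors of rank at most four, so they are sections of $\cL$ vanishing on $J$. They are independent, because they define the dominant map $\sigma b^{-1}$. Since $g$ is surjective, $\wedge^2\Lambda$ restricts injectively to $J$. We thus have ten independent sections. Finally $\cL$ is nef and big, of Beauville--Bogomolov square $2$. Kawamata--Viehweg vanishing and the Riemann--Roch formula \cite[Section 3.3]{debarre} give $h^0(\cL)=\binom53=10$.
\end{proof}

\end{document}
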